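\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Families of surfaces of Kodaira dimension 0}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

We give a short proof of the following theorem of Borcherds, Katzarkov,
Pantev and Shepherd-Barron \cite[Theorem 1.1]{BKPS}. By a family we mean
a proper holomorphic submersion $f:X\to B$ of connected complex
manifolds, with connected fibers $X_t$. It is complete if $B$ is a
complete variety; neither $X$ nor the fibers have to be algebraic.

\begin{theo}\label{main}
Let $f:X\to B$ be a complete family whose fibers are minimal K\"ahler
surfaces of Kodaira dimension 0, all with the same Picard number. Then
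$f$ is isotrivial. More precisely, $f$ is a holomorphic fiber bundle,
and if it is algebraic or polarized then it becomes a product over a
finite \'etale cover of $B$.
\end{theo}

Polarized means that some line bundle on $X$ is ample on a fiber. The
construction of the \'etale cover in \cite{BKPS} also uses a
polarization, and without one the cover need not exist (example 3.1).
A remark at the end of section 2 extends the theorem to compact bases
that are not algebraic.

According to the classification of surfaces \cite[V.5, VI.1]{BPV}, a
fiber $F$ is a K3 surface, a torus, an Enriques surface or a
hyperelliptic surface. The Betti numbers $(b_1,b_2)$ are respectively
$(0,22)$, $(4,6)$, $(0,10)$, $(2,2)$, so the type is constant in a
family. The bundle $K_F^m$ is trivial for $m=1,1,2,12$ respectively,
$p_g(F)=0$ for the last two types, and
$h^0(T_F)=h^1(\cO_F)=b_1/2$ for all four.

The proof in \cite{BKPS} rests on automorphic forms with known zeros,
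for K3 surfaces and, through \cite{B}, for Enriques surfaces. Both parts
have since been simplified. Oguiso \cite{O} showed by a local argument
that the Picard number jumps in every nontrivial family of K3 surfaces
over a disc; compare Green's density criterion in \cite{CHM}. This says
nothing about Enriques surfaces, whose Picard number cannot jump. For
these, Pappas \cite{P} reproved that the moduli space is quasiaffine. He
starts from the global Torelli theorem, builds a family over a finite
cover of the moduli space, shows by Grothendieck--Riemann--Roch and
Noether's formula that its Hodge bundle is torsion, and applies the
Baily--Borel theorem. The simplest earlier proof of theorem \ref{main}
that we know is obtained by putting these two papers into the case
division of \cite{BKPS}, which also calls on Kummer surfaces, the moduli
of hyperelliptic surfaces, and level structures.

The proof below stays on the given family. It needs no moduli space, no
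global Torelli theorem, no Baily--Borel theorem and no
Grothendieck--Riemann--Roch. We attach to the family one cohomology
class, the derivative of the period of the canonical cover, and check
that it is 0. For K3 surfaces and tori, projective or not, this comes
from Hurwitz's theorem on limits of holomorphic functions. For
hyperelliptic surfaces it comes from the $j$-invariant. For Enriques
surfaces it comes from the next statement.

\begin{theo}\label{degree}
For a family $f:X\to B$ of Enriques surfaces over a compact curve, the
line bundle $f_*K_{X/B}^2$ has degree 0.
\end{theo}

For algebraic families this is due to Pappas \cite{P}, as is the idea
that Riemann--Roch can take the place of automorphic forms. What appears
to be new is the proof: the polynomial $\chi(K_X^n)$ is visibly linear
for even $n$, and Serre duality gives its value at $n=1$. Reading a
polynomial off an arithmetic progression is itself an old device,
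familiar from the proof that twisting by a torsion line bundle does not
change $\chi$. Of the other steps, lemma \ref{K3} is Oguiso's argument
with the sublattices and coordinates removed, lemma \ref{torelli} is the
usual infinitesimal Torelli theorem, formula (\ref{curv}) is a special
case of Griffiths' curvature computation \cite{G}, and lemmas
\ref{hyper} and \ref{cover} are standard arguments written out for
completeness.

Besides the classification and basic Hodge theory, the proof quotes four
general facts.

\begin{itemize}
\item[(a)] If $E$ is a vector bundle on the total space of a family and
$h^i(X_t,E)$ is constant, then $R^if_*E$ is a vector bundle with fibers
$H^i(X_t,E)$ (Grauert; see \cite[I.8]{BPV}).

\item[(b)] In a family of K\"ahler manifolds the Hodge filtration varies
holomorphically, and its derivative is the cup product with the
Kodaira--Spencer class (Griffiths; see \cite[Chapter 10]{V}).

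\item[(c)] If $L$ is a line bundle on a compact complex manifold, then
$\chi(L^n)$ is a polynomial in $n$. For varieties this is Snapper's
elementary lemma \cite[I.1]{K}, and in general it follows from the
Hirzebruch--Riemann--Roch formula \cite{AS}.

\item[(d)] A family whose fibers are all isomorphic is a holomorphic
fiber bundle \cite{FG}.
\end{itemize}

Section 2 contains the proofs. Section 3 gives two examples, one on the
role of the polarization and one on the difference between Enriques and
K3 surfaces.

\section{Euler characteristics and periods of canonical covers}

In this section we prove theorem \ref{degree} and then use periods to
obtain theorem \ref{main}. All fibers are minimal K\"ahler surfaces of
Kodaira dimension 0. Write $K=K_{X/B}$, take $m$ as in the introduction,
and put $N=f_*K^m$. By (a), $N$ is a line bundle and $f^*N=K^m$.

\begin{proof}[Proof of theorem \ref{degree}]
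Let $d=\deg N$, let $g$ be the genus of $B$, and put
$P(n)=\chi(X,K_X^n)$. We have $K_X^2=f^*(N\otimes K_B^2)$, and
$H^i(X_t,\cO)=0$ for $i>0$. Hence for every integer $k$
\[
P(2k)=\chi\bigl(B,(N\otimes K_B^2)^k\bigr)=k(d+4g-4)+1-g .
\]
As $P$ is a polynomial we may put $k=1/2$, which gives $P(1)=d/2+g-1$.
Serre duality on the threefold $X$ gives $P(1)=-P(0)=g-1$. So $d=0$.
\end{proof}

For the next four lemmas $B$ is a Riemann surface. Take a disc
$\Delta\subset B$ with coordinate $t$, and a generator $s$ of $N$ over
$\Delta$. The $m$th roots of $s$ in the total space of $K$ form an
\'etale cover of $f^{-1}(\Delta)$. Let $Y$ be a connected component of
this cover; it is Galois, with a finite cyclic group $G$. Differentiably
$Y$ is a product $\Delta\times Y_0$, so its fibers $Y_t$ are connected
and we can identify their cohomology groups. Each $Y_t$ is a K\"ahler
surface with a tautological nowhere vanishing holomorphic 2-form. Up to
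isomorphism the cover $Y_t\to X_t$ depends only on $X_t$; it is the
canonical cover.

The class $\omega(t)\in H^2(Y_0,\C)$ of this 2-form is holomorphic in
$t$ and spans $H^{2,0}(Y_t)$. Write a dot for the cup product.
Differentiating $\omega\cdot\omega=0$ shows that $\omega'=d\omega/dt$
has no $(0,2)$ part, so
\begin{equation}\label{eta}
\omega'(t)=a(t)\,\omega(t)+\eta(t),\qquad
a(t)\in\C,\quad \eta(t)\in H^{1,1}(Y_t).
\end{equation}

\begin{lemma}\label{torelli}
If $\eta=0$ on $\Delta$, then the surfaces $X_t$ for $t\in\Delta$ are
isomorphic.
\end{lemma}

\begin{proof}
Contraction with the 2-form identifies $H^1(Y_t,T_{Y_t})$ with
$H^{1,1}(Y_t)$, and by (b) it takes the Kodaira--Spencer class of $Y$ at
$t$ to $\pm\eta(t)=0$. These spaces have constant dimension, so by (a)
the Kodaira--Spencer map vanishes as a map of sheaves. In other words
$\partial/\partial t$ lifts, locally over $\Delta$, to a holomorphic
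vector field on $Y$. Its average over $G$ descends to a lift on $X$,
whose flow identifies nearby fibers.
\end{proof}

\begin{lemma}\label{K3}
If the fibers are K3 surfaces or tori with constant Picard number, then
$\eta=0$.
\end{lemma}

\begin{proof}
Here $Y_t=X_t$. By the Lefschetz $(1,1)$ theorem the Picard number of
$X_t$ is the dimension of
$S_t=\{v\in H^2(X_0,\Q): v\cdot\omega(t)=0\}$. There are countably many
rational $v$, and each function $v\cdot\omega$ is identically zero or
has countably many zeros. So for some $t$ the space $S_t$ equals
$\bigcap_{u\in\Delta}S_u$, and as its dimension is constant this holds
for all $t$. Thus for rational $v$ the function $v\cdot\omega$ is
identically zero or nowhere zero. By Hurwitz's theorem this alternative
passes to locally uniform limits, so it holds for all real $v$.

Now fix $t$ and let $v$ be a real class in $H^{1,1}(X_t)$. Then
$v\cdot\omega$ vanishes at $t$, hence everywhere, and so
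$v\cdot\eta(t)=v\cdot\omega'(t)=0$. Such classes span $H^{1,1}(X_t)$, on
which the cup product is nondegenerate. Therefore $\eta(t)=0$.
\end{proof}

\begin{lemma}\label{enriques}
If the fibers are Enriques surfaces and $B$ is compact, then $\eta=0$.
\end{lemma}

\begin{proof}
Since $p_g(X_t)=0$, a class pulled back from $H^2(X_0,\C)$ has type
$(1,1)$ on every $Y_t$. It is therefore orthogonal to $\omega$, to
$\omega'$, and to $\eta$. Among these classes there is a K\"ahler class
of $Y_t$, so the Hodge index theorem gives $\eta\cdot\bar\eta\le0$, with
equality only where $\eta=0$.

Put $h=\omega\cdot\bar\omega>0$. Multiplying $s$ by a unit $u$
multiplies $h$ by $|u|$, so $\|s\|=h$ defines a hermitian metric on $N$
over the whole of $B$. By (\ref{eta}) we have
$\omega'\cdot\bar\omega=ah$ and
$\omega'\cdot\overline{\omega'}=|a|^2h+\eta\cdot\bar\eta$, whence
\begin{equation}\label{curv}
\frac{\partial^2\log h}{\partial t\,\partial\bar t}
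=\frac{\omega'\cdot\overline{\omega'}}{h}
 -\frac{|\omega'\cdot\bar\omega|^2}{h^2}
=\frac{\eta\cdot\bar\eta}{h}\le 0 .
\end{equation}
So the Chern form $-\frac{i}{\pi}\partial\bar\partial\log h$ of $N$ is
nonnegative. Its integral is 0 by theorem \ref{degree}. Hence it
vanishes, and so does $\eta$.
\end{proof}

\begin{lemma}\label{hyper}
If the fibers are hyperelliptic and $B$ is compact, then $\eta=0$.
\end{lemma}

\begin{proof}
The surface $Y_t$ has trivial canonical bundle and $b_1>0$, so it is a
torus. Write $H^1(Y_t,\Q)=W_1\oplus W_2$, where $W_1=H^1(X_t,\Q)$ is the
image and $W_2$ the kernel of averaging over $G$. These subspaces do not
depend on $t$, and are Hodge substructures of dimension 2. With their
lattices of integral classes they define two elliptic curves, which
depend only on $X_t$ and whose periods are holomorphic in $t$ by (b).
The two $j$-invariants are holomorphic functions on $B$, hence constant.
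As $j$ has discrete fibers on the upper half plane, the lines
$W_1^{1,0}$ and $W_2^{1,0}$ are constant on $\Delta$. So is their
product $H^{2,0}(Y_t)=\C\,\omega(t)$, and this means that $\eta=0$.
\end{proof}

The last lemma supplies the \'etale cover. Here $B$ may have any
dimension.

\begin{lemma}\label{cover}
If $f$ is a holomorphic fiber bundle and is polarized by a line bundle
$L$, then it becomes a product over a finite \'etale cover of $B$.
\end{lemma}

\begin{proof}
Ampleness on a fixed surface depends only on $c_1$, so $L_t=L|_{X_t}$ is
ample for every $t$. Fix a point $0\in B$, put $F=X_0$, and let $\Gamma$
be the group of automorphisms $\gamma$ of $F$ with
$\gamma^*L_0\cong L_0$. If we embed $F$ by a power of $L_0$, then
$\Gamma$ lies in the linear algebraic group of projective
transformations preserving $F$. That group is finite. Otherwise it would
contain $\mathbb{G}_a$ or $\mathbb{G}_m$, and $F$ would be covered by
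rational curves, which is impossible in Kodaira dimension 0.

The map $\Aut^0(F)\to\Pic^0(F)$ taking $\gamma$ to
$\gamma^*L_0\otimes L_0^{-1}$ is a homomorphism, because $\Aut^0(F)$
acts trivially on $\Pic^0(F)$. Its kernel is finite and both groups have
dimension $b_1/2$, so it is a covering. Trivialize $f$ over a ball $U$
around 0, and lift the holomorphic map $U\to\Pic^0(F)$,
$t\mapsto L_t\otimes L_0^{-1}$, to $\Aut^0(F)$. Changing the
trivialization by this lift makes $L_t\cong L_0$ for all $t\in U$. The
same can be done near every point of $B$. Hence the isomorphisms
$\phi:F\to X_t$ with $\phi^*L_t\cong L_0$ form a principal
$\Gamma$-bundle $\tilde B\to B$, and evaluation identifies
$\tilde B\times F$ with $\tilde B\times_BX$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Any two points of the complete variety $B$ lie on an irreducible
complete curve \cite[\S6]{M}. Pull the family back to the normalization
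of this curve. Lemmas \ref{K3}, \ref{enriques} and \ref{hyper} give
$\eta=0$ on every disc, so by lemma \ref{torelli} the fibers over the
two points are isomorphic. By (d), $f$ is a fiber bundle, and if it is
polarized then lemma \ref{cover} applies. Finally, an algebraic family
is polarized: its generic fiber is a smooth complete surface, hence
projective, and the closure in $X$ of an ample divisor on it is ample on
a general fiber.
\end{proof}

{\bf Remark.} Theorem \ref{main} remains true if $B$ is any compact
complex manifold. Such a base may contain no compact curves, so we
check that $\eta=0$ on each disc in $B$. Lemma \ref{K3} is local, and
the $j$-invariants of lemma \ref{hyper} are holomorphic on $B$ in any
dimension. For Enriques surfaces it is enough to find a flat hermitian
metric on $N$. Indeed, if the local generators $s$ are chosen of length
1 for that metric, then $-\log h$ is a function on all of $B$. It is
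plurisubharmonic by (\ref{curv}), hence constant, so $\eta=0$.

For this extension alone we replace (c) by a stronger result
\cite[I, Theorem 0.1]{BGS}. Suppose that $X$ is K\"ahler locally over
$B$, and give $T_{X/B}$ a metric that is K\"ahler on each fiber. Then
for any hermitian line bundle $E$ on $X$, the line bundle $\det Rf_*E$
has a metric whose Chern form is the degree 2 part of
$\int_{X/B}\mathrm{Td}(T_{X/B})\,e^{c_1(E)}$. This applies to a family
of Enriques surfaces, which is locally projective because
$H^i(X_t,\cO)=0$ for $i>0$. Choose any metric on $N$ and give $K$ the
induced metric, so that $c_1(K)=\frac12f^*c_1(N)$ as forms. The Chern
forms obtained for $E=K$ and $E=\cO_X$ differ by
$\frac12\chi(\cO_{X_t})c_1(N)=\frac12c_1(N)$. Both determinants are
trivial, since the only nonzero direct images are $R^2f_*K=\cO_B$ and
$f_*\cO_X=\cO_B$. So $c_1(N)=i\partial\bar\partial\varphi$ for a real
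function $\varphi$, and rescaling the metric on $N$ makes it flat.

\section{Some examples}

In this section we show that the last assertion of theorem \ref{main}
needs its extra hypothesis, and that the proof of theorem \ref{degree}
puts no restriction on families of K3 surfaces.

\medskip
{\bf Example 3.1.} Let $H=(\C^2\setminus\{0\})/(z\sim2z)$ be the Hopf
surface, an elliptic fiber bundle over $\mathbb{P}^1$, and let $E$ be an
elliptic curve. Then $H\times E\to\mathbb{P}^1$ is a complete family of
mutually isomorphic abelian surfaces. It is not a product, since
$b_1(H\times E)=3$, and $\mathbb{P}^1$ is simply connected. So no
\'etale cover trivializes it.

A finite trivializing cover can fail to exist even when $X$ is K\"ahler.
Replace $H\to\mathbb{P}^1$ by a nonalgebraic 2-dimensional torus $T$
mapping onto an elliptic curve. Such a cover would make $T\times E$, and
hence $T$, projective. For unpolarized families, then, isotriviality has
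to mean local triviality.

\medskip
{\bf Example 3.2.} Let $f:X\to B$ be a family of K3 surfaces over a
compact curve of genus $g$, and let $d$ be the degree of $N=f_*K$. There
is now a second direct image $R^2f_*\cO_X=N^{-1}$, and the calculation
in the proof of theorem \ref{degree} becomes
\[
\chi(X,K_X^n)=(2n-1)(d+2g-2).
\]
This satisfies Serre duality whatever the value of $d$. That is
consistent with the complete nonisotrivial family of Kummer surfaces in
\cite[Section 3]{BKPS}, whose Picard number has to jump by lemmas
\ref{torelli} and \ref{K3}.

\end{document}
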